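\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\p}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand*{\ind}[1]{\mathbf{1}_{\{#1\}}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}

\title{Talagrand's inequality for suprema of empirical processes of weakly dependent sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove Talagrand's two-sided concentration inequality, in its Bernstein form, for suprema of empirical processes generated by dependent variables. The dependence is restricted only by a coupling condition, and neither stationarity nor the Markov property is needed. The estimates involve the true weak variance, with a constant arbitrarily close to the optimal one. For geometrically absolutely regular sequences the price of dependence is one factor $\log n$. We also treat unbounded classes, slower mixing rates and some non-mixing sequences, and we answer Adamczak's questions on suprema for Markov chains with an $m$-step minorization.
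\end{abstract}

\section{Introduction}

Let $X_1,\ldots,X_n$ be random elements of a measurable space $\mathcal S$ and let $\F$ be a countable class of real measurable functions on $\mathcal S$. We are interested in the fluctuations of
\[
Z=\sup_{f\in\F}\sum_{k=1}^n f(X_k).
\]
(Absolute values are covered by passing to $\F\cup(-\F)$.) The natural parameters of the problem are the weak variance and the expected supremum of the centered process,
\[
\sigma^2=\sup_{f\in\F}\Var\Big(\sum_{k=1}^n f(X_k)\Big),\qquad
\E\bar Z=\E\sup_{f\in\F}\sum_{k=1}^n\big(f(X_k)-\E f(X_k)\big).
\]
For independent variables and a uniformly bounded class, Talagrand's inequality says that these two numbers control $Z-\E Z$, however large the class may be.

For dependent variables one usually reduces the problem to the independent case, by blocking or by regeneration. The reduction loses the centering at $\E Z$, and it either leaves an additive error or needs a special Markov structure. Direct methods keep the centering, but replace $\sigma^2$ with quantities which may be much larger.

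Our purpose is to show that the inequality itself survives under weak dependence. For instance, if $|f|\le a$ for all $f\in\F$ and the coefficients of absolute regularity of the sequence satisfy $\beta(k)\le 2e^{-k/\tau}$ with $\tau\ge1$, then for all $n\ge2$, $\delta\in(0,1]$ and $t>0$,
\begin{equation}\label{intro}
\p(|Z-\E Z|\ge t)\le 14\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2+C(\delta)\,a\tau\log n\,(\E\bar Z+t)}\Big).
\end{equation}

The main results are Theorems \ref{main} and \ref{bounded}, stated and proved in Section \ref{general}. In Section \ref{applications} we apply them to mixing sequences and to Markov chains, show that a spectral gap would not suffice, and compare the results with earlier work. We begin by recalling the inequalities which serve as our model.

\subsection{Known inequalities}

The following form of Talagrand's inequality \cite{T} is due to Klein and Rio (see also Bousquet \cite{Bou}).

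\begin{theorem}[Klein, Rio \cite{KR}]\label{KleinRio}
If $X_1,\ldots,X_n$ are independent, $|f|\le a$ and $\E f(X_k)=0$ for all $f\in\F$ and all $k$, then for $t>0$,
\[
\p(|Z-\E Z|\ge t)\le 2\exp\Big(-\frac{t^2}{2\sigma^2+4a\E Z+3at}\Big).
\]
\end{theorem}

Adamczak \cite{A} obtained a version for classes with a $\psi_\alpha$ envelope, with deviations measured from $(1\pm\eta)\E Z$. From it he deduced a bound on $\p(Z\ge K\E Z+t)$ for Markov chains with a one-step minorization and exponentially integrable regeneration times. He asked whether one can allow an $m$-step minorization, replace $K$ with $1+\eta$, and obtain the constant $2(1+\delta)$ in front of the variance. For one-step minorization the last two questions were addressed by Adamczak and Bednorz \cite{AB}. Theorem \ref{Markov} below answers all three together.

Our proofs do not use Theorem \ref{KleinRio} or any other form of Talagrand's inequality.

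\subsection{Notation and definitions}

The letter $K$ stands for universal constants and $C(\cdot)$ for constants depending only on the indicated parameters. Their values may differ between occurrences. We write $F=\sup_{f\in\F}|f|$, $\G_i=\sigma(X_1,\ldots,X_i)$ and $\E_i=\E(\,\cdot\,|\G_i)$. Since only the vectors $(f(X_k))_{f\in\F}\in\R^\F$ matter, we may identify $X_k$ with this vector whenever regular conditional distributions are needed. The probability space will be enlarged freely.

\begin{defi}
A \emph{restart at time} $i$, $1\le i<n$, is a sequence $(X_k^*)_{i<k\le n}$ which has the same law as $(X_k)_{i<k\le n}$ and is independent of $\G_i$. Its \emph{cost} is the random variable
\[
d_i=\max_{i<j\le n}\ \sup_{f\in\F}\Big|\sum_{k=i+1}^j\big(f(X_k)-f(X_k^*)\big)\Big|.
\]
\end{defi}

Independent variables admit restarts of cost zero. In general the cost is small if the two trajectories soon coincide, or coincide after a short shift in time, or merely approach each other quickly.

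\section{Concentration for suprema of empirical processes of dependent variables}\label{general}

\subsection{The main results}

\begin{theorem}\label{main}
Let $n\ge2$, $\alpha\in(0,1]$ and $b>0$. Assume that for every $r>0$,
\begin{itemize}
\item[(i)] $\p(F(X_k)>r)\le n\exp(-(r/b)^\alpha)$ for all $k\le n$,
\item[(ii)] for every $i<n$ there is a restart at time $i$, possibly depending on $r$, such that $\p(d_i>r)\le n\exp(-(r/b)^\alpha)$.
\end{itemize}
Put $b_n=b\log^{1/\alpha}n$. Then for all $\delta\in(0,1]$ and $t>0$,
\[
\p(|Z-\E Z|\ge t)\le 14\exp\Big(-\min\Big\{\frac{t^2}{2(1+\delta)\sigma^2+Cb_n\E\bar Z},\ \Big(\frac{t}{Cb_n}\Big)^{\alpha}\Big\}\Big),
\]
where $C=C(\alpha,\delta)$.
\end{theorem}

The second theorem concerns bounded classes. It requires no exponential decay and contains no logarithm.

\begin{theorem}\label{bounded}
Assume that $F\le a$. For each $i<n$ fix a restart at time $i$ and put $D_i=\E_i d_i$. Let $b\ge\max(2a,\max_i\|D_i\|_2)$. Then for all $\delta\in(0,1]$ and $t>0$,
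\[
\p(|Z-\E Z|\ge t)\le 4\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2+Cb(\E\bar Z+t)}\Big)+\frac Ct\sum_{i<n}\E(D_i-b)_+,
\]
where $C=C(\delta)$. In particular the last term vanishes if $D_i\le b$ a.s.\ for all $i$.
\end{theorem}

\paragraph{Remarks}
\begin{enumerate}
\item By the central limit theorem, $2(1+\delta)$ cannot be replaced with a constant smaller than $2$.
\item For $\alpha=1$ the factor $\log n$ in Theorem \ref{main} cannot be replaced with a smaller power of $\log n$, even for one bounded function. This is shown by the Markov chain of \cite[Section 3.3]{A}, which satisfies our assumptions (see Section \ref{chains}).
\item Since $\min(1,5ne^{-x})\le ne^{-x/4}$ for $n\ge2$, one may allow the factor $5n$ instead of $n$ in (i) and (ii), at the cost of multiplying $b$ by $4^{1/\alpha}$.
\end{enumerate}

It suffices to prove both theorems for finite $\F$. Indeed, the assumptions pass to subclasses, $\sigma^2$ and $\E\bar Z$ can only decrease, and one concludes by monotone convergence and continuity of the bounds in $t$. For $x\in\R^\F$ we denote by $\|x\|$ the supremum norm and by $\max x$ the largest coordinate.

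Throughout the proofs we use the constants
\[
\kappa=\frac{B+9}{B-6},\qquad U=50B^3,\qquad w=20BU,\qquad \lambda_0=\frac1{4U^2},
\]
where $B=B(\delta)\ge100$ is so large that $\kappa^7\le1+\delta$.

\subsection{The basic estimate and the proof of Theorem \ref{bounded}}

Let $\CC$ be the class of convex functions $\Phi\colon\R^\F\to\R$ which are nondecreasing in each coordinate and satisfy $\Phi(x+u\mathbf 1)=\Phi(x)+u$ for $u\in\R$. Such functions are $1$-Lipschitz and their subgradients are probability vectors. The class $\CC$ contains $\max$ and is closed under translations and averaging.

In this subsection $\xi_1,\ldots,\xi_n$ are centered random vectors in $\R^\F$ with $\|\xi_k\|\le1$, adapted to a filtration $(\G_k)$ with trivial $\G_0$. We put $S_{ij}=\sum_{i<k\le j}\xi_k$ and use double indices in the same way for other sequences. We make two assumptions.

\begin{itemize}
\item[(A1)] There are $\G_i$-measurable variables $D_i\ge0$ with $\E D_i\le1$ and $D_0=D_n=0$, such that the conditional law given $\G_i$ almost surely satisfies
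\[
|\E_i h(S_{i,i+1},\ldots,S_{in})-\E h(S_{i,i+1},\ldots,S_{in})|\le D_i
\]
for all $h$ which are $1$-Lipschitz in the supremum norm. Thus $h$ may be chosen depending on $\G_i$.
\item[(A2)] There are deterministic vectors $v_k\in[0,1]^\F$ such that $\Var\, S_{ij}(f)\le w(v_{ij}(f)+1)$ for all $i<j$ and $f\in\F$.
\end{itemize}
Set $Y_k=\xi_k+v_k$ and $q_i=(D_i-1)_+$.

\begin{prop}\label{basic}
Let $0<|\lambda|\le\lambda_0$, $\eta=\kappa w\lambda/2$ and $\theta=1+\eta$. For every $\Phi\in\CC$ there is a random variable $\Xi\ge0$ with $\E\Xi\le22\sum_i\E q_i$, such that
\[
\E\exp\Big(\lambda\big(\Phi(Y_{0n})-\E\Phi(\theta Y_{0n})\big)-|\lambda|\Xi\Big)\le2.
\]
\end{prop}

The idea is to reveal the summands one by one, changing the weight of each from $\theta$ to $1$ when it is revealed. By convexity this produces a drift. In a single step the drift is of no use, since the errors caused by dependence may be larger. We therefore group the steps into random stretches, each just long enough for its drift to exceed these errors by a factor of order $B$. The drift then pays for the variance of the whole stretch.

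Let us introduce the objects needed in the proof. Note that $|\eta|\le1/2$, $\lambda\eta>0$ and $\|Y_k\|\le2$. Define
\[
\Phi_j(x)=\E\Phi(x+\theta Y_{jn}),\qquad A_j=\Phi(Y_{0j}+\theta Y_{jn}),\qquad N_j=\E_jA_j.
\]
Then $\Phi_j\in\CC$ and $|\Phi_j-\Phi_{j-1}|\le3$. By (A1), for every bounded $\G_j$-measurable vector $x$,
\begin{equation}\label{forget}
|\E_j\Phi(x+\theta Y_{jn})-\Phi_j(x)|\le2D_j.
\end{equation}
Hence, by Jensen's inequality, for $i\le j$ and all $x\in\R^\F$,
\begin{equation}\label{mono}
\Phi_i(x)\ge\E\Phi_j(x+\theta Y_{ij})-2\ge\Phi_j(x+\theta v_{ij})-2\ge\Phi_j(x)-2.
\end{equation}
Let $L_j$ be the point of the interval $[\Phi_j(Y_{0j})-2,\Phi_j(Y_{0j})+2]$ closest to $N_j$. We have
\begin{equation}\label{Lprop}
|L_j-N_j|\le2q_j,\quad |L_j-L_{j-1}|\le9,\quad L_0=\E\Phi(\theta Y_{0n}),\quad L_n=\Phi(Y_{0n}).
\end{equation}

\begin{lemma}\label{stretch}
For every $s<n$ there is a stopping time $\rho=\rho(s)$, $s<\rho\le n$, such that, with $\Delta=L_\rho-L_s$ and $q=q(s)=q_s+\E_sq_\rho$,
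\begin{equation}\label{onestep}
\E_s\,e^{\lambda\Delta}(1+\ind{\rho<n})\le2e^{11|\lambda|q}.
\end{equation}
\end{lemma}

\begin{proof}
We work conditionally on $\G_s$. Let $x=Y_{0s}$ and
\[
g(j)=\Phi_s(x)-\Phi_j(x),\qquad s\le j\le n.
\]
Thus $g(s)=0$ and, by (\ref{mono}), $g\ge-2$. Let $T$ be the first $j$ with $g(j)\ge B$, and $T=n$ if there is none. Then $T$ is $\G_s$-measurable, $T>s$ and $g(T)\le B+3$. Let $\rho$ be the first $j\in(s,T]$ with $|L_j-L_s|\ge U$, and $\rho=T$ if there is none. By (\ref{Lprop}), $|\Delta|\le2U$.

\medskip\noindent\emph{Step 1. The drift.}
The function $\psi(u)=\Phi(x+uY_{s\rho}+\theta Y_{\rho n})$ is convex, with $\psi(\theta)=A_s$ and $\psi(1)=A_\rho$. Comparing slopes we get, for either sign of $\eta$,
\[
\frac{A_s-A_\rho}{\eta}\ge\frac{A_s-\psi(0)}{\theta}.
\]
By (\ref{forget}), used at time $s$ and on each of the events $\{\rho=j\}$,
\[
\E_s(A_s-\psi(0))\ge\E_sg(\rho)-2D_s-2\E_sD_\rho\ge\E_sg(\rho)-4-2q.
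\]
Moreover $\E_s(A_\rho-A_s)=\E_s(N_\rho-N_s)$, which differs from $\E_s\Delta$ by at most $2q$. Since $0<\lambda\eta/\theta\le|\lambda|$, we obtain
\begin{equation}\label{drift}
\lambda\E_s\Delta\le-\frac{\lambda\eta}{\theta}\big(\E_sg(\rho)-4\big)+4|\lambda|q\le|\lambda|(6+4q).
\end{equation}

We have $|\lambda\Delta|\le1/(2U)$ and $\lambda^2\Delta^2\le|\lambda|$, so $\E_se^{\lambda\Delta}\le1+\lambda\E_s\Delta+|\lambda|$. This proves (\ref{onestep}) if $\lambda\E_s\Delta\le-|\lambda|$ and, in view of (\ref{drift}), also if $q\ge1$. In the remaining case
\begin{equation}\label{remaining}
|\E_s\Delta|\le10,\qquad D_s\le2,\qquad\E_sD_\rho\le2,
\end{equation}
which we assume from now on.

\medskip\noindent\emph{Step 2. Linearization.}
Let $\mu$ be the subgradient of $\Phi_T$ at $x$ of the smallest Euclidean norm. It is a $\G_s$-measurable probability vector. By (\ref{mono}), $\Phi_s(x)\ge\Phi_T(x)+\theta\langle\mu,v_{sT}\rangle-2$, so
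\begin{equation}\label{clock}
\langle\mu,v_{sT}\rangle\le(B+5)/\theta.
\end{equation}
Using (\ref{mono}) once more, we get
\[
\Delta\ge\Phi_\rho(x+Y_{s\rho})-\Phi_s(x)-4\ge\Phi_T(x+Y_{s\rho})-\Phi_s(x)-6\ge\langle\mu,S_{s\rho}\rangle-B-9.
\]
Put $\ell=\E(\langle\mu,S_{sT}\rangle|\G_\rho)$. By (A1), $|\ell-\langle\mu,S_{s\rho}\rangle|\le D_\rho$ and $|\E_s\ell|\le D_s$. Thus $\ell-\Delta\le B+9+D_\rho$, and (\ref{remaining}) gives
\begin{equation}\label{L1}
\E_s|\Delta-\ell|=\E_s(\Delta-\ell)+2\E_s(\ell-\Delta)_+\le12+2(B+11)\le3B.
\end{equation}

\medskip\noindent\emph{Step 3. The second moment.}
Let $h(y)=y^2$ for $|y|\le2U$ and $h(y)=4U|y|-4U^2$ otherwise. This function is convex, $4U$-Lipschitz and bounded by $y^2$. By (\ref{L1}) and Jensen's inequality,
\[
\E_s\Delta^2=\E_sh(\Delta)\le\E_sh(\ell)+12UB\le\E_sh(\langle\mu,S_{sT}\rangle)+12UB.
\]
By (A1), the last conditional expectation exceeds the unconditional one, computed with $\mu$ and $T$ frozen, by at most $4UD_s\le8U$. By convexity and (A2), the unconditional one is at most
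\[
\sum_f\mu(f)\Var\,S_{sT}(f)\le w(\langle\mu,v_{sT}\rangle+1).
\]
Together with (\ref{clock}) and $1/2\le\theta\le3/2$, this yields
\begin{equation}\label{second}
\E_s\Delta^2\le w\Big(\frac{B+5}{\theta}+1\Big)+13UB\le\frac{w(B+8)}{\theta}.
\end{equation}
In particular
\begin{equation}\label{early}
\p(\rho<T|\G_s)\le\frac{\E_s\Delta^2}{U^2}\le\frac{2w(B+8)}{U^2}\le\frac1B.
\end{equation}

\medskip\noindent\emph{Step 4. Conclusion.}
If $g(T)<B$, then $T=n$, and by (\ref{early}) the left-hand side of (\ref{onestep}) is at most $e^{1/(2U)}(1+1/B)\le2$.

If $g(T)\ge B$, then (\ref{early}) and $g\ge-2$ give $\E_sg(\rho)\ge B-2$. We use the inequality $e^y\le1+y+(1+|y|)y^2/2$, valid for $|y|\le1$, together with (\ref{drift}) and (\ref{second}), to get
\[
\E_se^{\lambda\Delta}\le1+4|\lambda|q-\frac{\lambda\eta(B-6)}{\theta}+\frac{\lambda^2w(B+9)}{2\theta}=1+4|\lambda|q.
\]
The equality holds by the choice of $\eta$ and $\kappa$. This again implies (\ref{onestep}).
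\end{proof}

\begin{proof}[Proof of Proposition \ref{basic}]
Put $\rho(n)=n$, $q(n)=0$ and define stopping times $s_0=0$, $s_{k+1}=\rho(s_k)$. Then $s_n=n$. By Lemma \ref{stretch}, the sequence
\[
(1+\ind{s_k<n})\exp\Big(\lambda(L_{s_k}-L_0)-11|\lambda|\sum_{l<k}q(s_l)\Big),\qquad k=0,\ldots,n,
\]
is a supermartingale with respect to $(\G_{s_k})$, starting from $2$. In view of (\ref{Lprop}), the required inequality holds with $\Xi=11\sum_{l<n}q(s_l)$. The times $s_l$ increase strictly until they reach $n$, so $\E\Xi\le22\sum_i\E q_i$.
\end{proof}

The next lemma supplies the vectors $v_k$ and removes the dilation $\theta$.

\begin{lemma}\label{variance}
Assume (A1) with $\|D_i\|_2\le1$ for all $i$, and let
\[
V=\kappa^2\max_f\Var\,S_{0n}(f)+\kappa w\,\E\max S_{0n}.
\]
Then one can choose $v_k$ satisfying (A2) so that for every $c\in\R^\F$, the function $\Phi(y)=\max(c-v_{0n}+y)$ and all $\lambda,\theta$ as in Proposition \ref{basic},
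\[
\lambda\E\Phi(\theta Y_{0n})\le\lambda\E\max(c+S_{0n})+\lambda^2V/2.
\]
\end{lemma}

\begin{proof}
Fix $f$ and let $M_k=\E_kS_{0n}(f)$. Then $M_j-M_i=S_{ij}(f)+\E_jS_{jn}(f)-\E_iS_{in}(f)$, so by (A1),
\begin{equation}\label{Gordin}
\big|\,\|M_j-M_i\|_2-\|S_{ij}(f)\|_2\big|\le\|D_i\|_2+\|D_j\|_2.
\end{equation}
Put $v_k(f)=\kappa w^{-1}\|M_k-M_{k-1}\|_2^2\le9\kappa/w\le1$. By orthogonality of martingale differences,
\[
\Var\,S_{ij}(f)\le(1+1/B)\|M_j-M_i\|_2^2+4(1+B)\le w(v_{ij}(f)+1),
\]
and $wv_{0n}(f)=\kappa\Var\,S_{0n}(f)$. Finally, $\Phi(\theta Y_{0n})=\max(c+S_{0n}+\eta Y_{0n})$, so for either sign of $\lambda$,
\[
\lambda\Phi(\theta Y_{0n})\le\lambda\max(c+S_{0n})+\lambda\eta(\max S_{0n}+\max v_{0n}).
\]
It remains to take expectations and recall that $\lambda\eta=\kappa w\lambda^2/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
By homogeneity let $b=1$. Put $\xi_k=(f(X_k)-\E f(X_k))_{f\in\F}$. Given $\G_i$, the restart couples the conditional law of $(S_{ij})_{j>i}$ with its unconditional law at mean distance at most $D_i$, so (A1) holds. Proposition \ref{basic} and Lemma \ref{variance}, with $c(f)=\sum_k\E f(X_k)$, give
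\[
\E\exp\big(\lambda(Z-\E Z)-|\lambda|\Xi\big)\le2e^{\lambda^2V/2},\qquad V=\kappa^2\sigma^2+\kappa w\E\bar Z.
\]
Take $u=t/\kappa$ and $\lambda=\pm u/(V+u/\lambda_0)$. By Markov's inequality,
\[
\p(\pm(Z-\E Z)\ge t)\le2\exp\Big(-\frac{u^2}{2(V+u/\lambda_0)}\Big)+\frac{\E\Xi}{t-u}.
\]
Since $\kappa^4\le1+\delta$, the theorem follows.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

Under the assumptions of Theorem \ref{main}, Proposition \ref{basic} applies outside an event whose probability is a large negative power of $n$. To reach smaller probabilities we will bisect the time interval repeatedly. This is possible because the proposition holds for all $\Phi\in\CC$, and such a statement tensorizes.

For a random variable $W\ge0$ and $p\ge0$ define the trimmed mean
\[
\E^{(p)}W=\int_0^\infty(\p(W>y)-p)_+\,dy.
\]
Clearly, for $y>0$,
\begin{equation}\label{trimMarkov}
\p(W\ge y)\le p+y^{-1}\E^{(p)}W.
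\end{equation}

\begin{lemma}\label{product}
Let $\Gamma,\Gamma'$ be independent random vectors and $g_1,g_2$ nonnegative measurable functions. If $\E^{(p_1)}g_1(\Gamma)\le A$ and $\E^{(p_2)}g_2(x,\Gamma')\le A$ for all $x$, then
\[
\E^{(p_1+p_2)}\big(g_1(\Gamma)g_2(\Gamma,\Gamma')\big)\le A^2.
\]
\end{lemma}

\begin{proof}
The number $\E^{(p)}W$ is the integral of $W$ over the event which remains after discarding the largest values of $W$, of total probability $\min(p,1)$. Ties are broken with an independent uniform variable. Let $\Omega_1$ be this event for $g_1(\Gamma)$. Let $\Omega_2$ be the corresponding event for $g_2(\Gamma,\Gamma')$, constructed conditionally on $\Gamma$ with another uniform variable. Then $\E g_1g_2\mathbf 1_{\Omega_1\cap\Omega_2}\le A^2$, while $\p(g_1g_2>y)-p_1-p_2\le\p(g_1g_2\mathbf 1_{\Omega_1\cap\Omega_2}>y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
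Let $H=H(\alpha,\delta)\ge60B$ be a large constant. By homogeneity we may assume that $2b(H\log n)^{1/\alpha}=1$. The bounds in (i) and (ii) then become $n^{1-H(2r)^\alpha}$.

\medskip\noindent\emph{Step 1. Truncation.}
Let $\tilde f=\max(-1/2,\min(f,1/2))$. A tilde will mark quantities computed for the truncated class. Put
\[
\xi_k=(\tilde f(X_k)-\E\tilde f(X_k))_{f\in\F},\qquad\zeta_k=(f(X_k)-\tilde f(X_k))_{f\in\F},\qquad R=\sum_k\|\zeta_k\|.
\]
By (i), $\p(R>0)\le n^{2-H}$. Moreover, if $H$ is large enough,
\[
\E\|\zeta_k\|^2\le n^{-2}\int_{1/2}^\infty2r\,2^{-(H-3)(2r)^\alpha}dr\le n^{-2},
\]
so $\|R\|_2\le1$.

Let $\tilde d_i$ be the cost, for the truncated class, of the restart given by (ii) with $r=1/2$. We have $\tilde d_i\le n$, and $\tilde d_i=d_i$ unless $F>1/2$ at one of the points $X_k,X_k^*$. Hence $\p(\tilde d_i>1/2)\le n^{4-H}$, and
\begin{equation}\label{dtilde}
\|\tilde d_i\|_2\le1,\qquad\E(\tilde d_i-1)_+\le n^{5-H}.
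\end{equation}
Thus Lemma \ref{variance} applies to $(\xi_k)$. Let $v_k$ and $V$ be as in that lemma and $Y_k=\xi_k+v_k$.

Fix $t\ge1$ and $\lambda$ with $0<|\lambda|\le\lambda_0t^{\alpha-1}$, and let $\theta$ be as in Proposition \ref{basic}. For an interval $J\subseteq\{1,\ldots,n\}$ and $\Phi\in\CC$ define
\[
Y_J=\sum_{k\in J}Y_k,\qquad W_J=\sum_{k\in J}(Y_k+\zeta_k),\qquad G_J(\Phi)=\lambda\big(\Phi(W_J)-\E\Phi(\theta Y_J)\big).
\]
Note that $W_J$ differs from $(\sum_{k\in J}f(X_k))_{f\in\F}$ by a deterministic vector. Set also
\[
\Lambda=\lceil\log_2n\rceil+1\le5\log n,\qquad\varepsilon=\frac1{2B\Lambda},\qquad u_0=\frac5\varepsilon\le50B\log n,\qquad p=\frac{e^{-t^\alpha}}{n}.
\]

\medskip\noindent\emph{Step 2. Moderate values.}
Apply Proposition \ref{basic} to $(\xi_k)_{k\in J}$ with its natural filtration, taking for $D_i$ the conditional expectations of $\tilde d_i$. By (\ref{dtilde}), $\E\Xi\le22n^{6-H}$. The event $\Omega=\{R=0,\ |\lambda|\Xi\le1/3\}$ therefore satisfies $\p(\Omega^c)\le n^{7-H}$ and $\E e^{G_J(\Phi)}\mathbf 1_\Omega\le2e^{1/3}\le3$. Consequently, for all $J$, $\Phi$ and $\gamma\in(0,1]$,
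\begin{equation}\label{moderate}
\E\exp\big(\gamma\min(G_J(\Phi),u_0)\big)\le3+e^{u_0}n^{7-H}\le4.
\end{equation}

\medskip\noindent\emph{Step 3. Bisection.}
Let $\gamma_l=1-2(l+1)\varepsilon$ and $p_J=(2|J|-1)p$. We will show by induction on $l=0,\ldots,\Lambda-1$ that
\begin{equation}\label{induction}
\E^{(p_J)}\exp(\gamma_lG_J(\Phi))\le5\qquad\text{whenever }1\le|J|\le2^l,\ \Phi\in\CC.
\end{equation}

For $u\ge u_0$ we will use (i) and (ii) with $r=\varepsilon u/|\lambda|\ge1$. We have $(H-2)\varepsilon^\alpha\log n\ge2$ and $(u/|\lambda|)^\alpha\ge u^\alpha(t^\alpha)^{1-\alpha}\ge\min(u,t^\alpha)$. Hence for this $r$,
\begin{equation}\label{failure}
n^{1-H(2r)^\alpha}\le n^{-1}\exp\big(-2(u/|\lambda|)^\alpha\big)\le e^{-2u}+p.
\end{equation}

Fix $l,J,\Phi$ and write $G=G_J(\Phi)$, $\gamma=\gamma_l+2\varepsilon\le1$. We claim that there is a random variable $G^*$ such that
\begin{align}
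\E^{(p_J-p)}e^{\gamma G^*}&\le50,\label{star1}\\
\p(G>u)&\le\p(G^*>(1-\varepsilon)u)+e^{-2u}+p\qquad\text{for }u\ge u_0.\label{star2}
\end{align}

If $J=\{k\}$, take $G^*=\lambda(\Phi(Y_k)-\E\Phi(\theta Y_k))$. Then $|G^*|\le5|\lambda|$ and $|G-G^*|\le|\lambda|F(X_k)$, so the claim follows from (i) and (\ref{failure}).

Otherwise split $J$ into consecutive nonempty intervals $J_1,J_2$ of length at most $2^{l-1}$, and let $i=\max J_1$. Let $W_{J_2}^*$ be a copy of $W_{J_2}$, independent of $\G_i$, and put
\[
G^*=\lambda\big(\Phi(W_{J_1}+W_{J_2}^*)-\E\Phi(\theta Y_J)\big).
\]
Every restart at time $i$ gives a realization of $G^*$ with $|G-G^*|\le|\lambda|d_i$, and the law of $G^*$ does not depend on the restart. So (\ref{star2}) follows from (ii) and (\ref{failure}).

To prove (\ref{star1}), let $\Psi(x)=\E\Phi(x+\theta Y_{J_2})$. Then $\Psi\in\CC$ and
\[
G^*=G_{J_1}(\Psi)+\lambda\big(\Phi(W_{J_1}+W_{J_2}^*)-\Psi(W_{J_1})\big)+\lambda\big(\E\Psi(\theta Y_{J_1})-\E\Phi(\theta Y_J)\big).
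\]
Given $W_{J_1}=x$, the second summand has the law of $G_{J_2}(\Phi(x+\cdot))$. The third one is at most $|\lambda|\theta\E\tilde d_i\le2|\lambda|$. Since $\gamma=\gamma_{l-1}$ and $p_{J_1}+p_{J_2}=p_J-p$, the induction hypothesis and Lemma \ref{product} bound the left-hand side of (\ref{star1}) by $25e^{2|\lambda|}\le50$. This proves the claim.

Now write
\[
\E^{(p_J)}e^{\gamma_lG}=\int_{-\infty}^\infty\gamma_le^{\gamma_lu}(\p(G>u)-p_J)_+\,du.
\]
By (\ref{moderate}), the integral over $u\le u_0$ is at most $4$. Since $\gamma_l\le\gamma(1-\varepsilon)-\varepsilon$, for $u\ge u_0$ we have
\[
\gamma_le^{\gamma_lu}\le e^{-5}\gamma(1-\varepsilon)e^{\gamma(1-\varepsilon)u}.
\]
So by (\ref{star2}) and (\ref{star1}) the remaining integral is at most
\[
e^{-5}\,\E^{(p_J-p)}e^{\gamma G^*}+\int_{u_0}^\infty e^{-u}du\le50e^{-5}+e^{-5}<1.
\]
This proves (\ref{induction}).

\medskip\noindent\emph{Step 4. Conclusion.}
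Take $J=\{1,\ldots,n\}$ and $l=\Lambda-1$, so that $\gamma_l=1-1/B\ge1/\kappa$. Let $\Phi$ be the function from Lemma \ref{variance} with $c(f)=\sum_k\E\tilde f(X_k)$. Then $\Phi(W_J)=Z$ and
\[
G_J(\Phi)\ge\lambda(Z-\E\tilde Z)-\lambda^2V/2.
\]
Choose $\lambda=\pm\min(t/V,\lambda_0t^{\alpha-1})$. By (\ref{induction}) and (\ref{trimMarkov}), for $t\ge1$,
\[
\p(|Z-\E\tilde Z|\ge t)\le4e^{-t^\alpha}+10e^{-|\lambda|t/(2\kappa)}\le14\exp\Big(-\min\Big\{\frac{t^2}{2\kappa V},\frac{\lambda_0t^\alpha}{4}\Big\}\Big).
\]

Since $\|R\|_2\le1$, we have $|\E Z-\E\tilde Z|\le1$, $\tilde\sigma\le\sigma+1$ and $\E\max S_{0n}\le\E\bar Z+2$. Thus $V\le\kappa^3\sigma^2+C(\delta)(\E\bar Z+1)$. For $t\le C(\delta)$ the theorem is trivial once $C$ is large enough, so we may assume that $t-1\ge t/\kappa\ge1$. The last estimate, applied to $t/\kappa$, gives
\[
\p(|Z-\E Z|\ge t)\le14\exp\Big(-\min\Big\{\frac{t^2}{2\kappa^6\sigma^2+C(\delta)\E\bar Z+C(\delta)},\frac{t^\alpha}{C(\delta)}\Big\}\Big).
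\]
The additive constant in the denominator is removed by the inequality $x+y\le\max(\kappa x,\frac{\kappa}{\kappa-1}y)$, together with $t^2\ge t^\alpha$. It remains to recall that $\kappa^7\le1+\delta$ and that in our normalization $2H^{1/\alpha}b_n=1$.
\end{proof}

\section{Applications to mixing sequences and Markov chains}\label{applications}

To apply the above theorems one only has to exhibit restarts. In this section $n\ge2$, $\delta\in(0,1]$ and $t>0$.

\subsection{Mixing sequences}

Let $\pi_{i,k}$ be the total variation distance between the conditional law of $(X_j)_{j\ge i+k}$ given $\G_i$ and its unconditional law. The coefficients of absolute regularity and of uniform mixing are
\[
\beta(k)=\max_i\E\pi_{i,k},\qquad\phi(k)=\max_i\|\pi_{i,k}\|_\infty,\qquad k\ge1,
\]
and they vanish for $k\ge n$. We use the maximal coupling theorem of Goldstein \cite{Gol} and Berbee \cite{Be} (see also \cite[Chapter 5]{R}).

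\begin{lemma}\label{maximal}
For variables with values in a Polish space and for every $i$, there is a restart at time $i$ such that for all $k\ge1$,
\[
\p(X_j\ne X_j^*\text{ for some }j\ge i+k\,|\,\G_i)=\pi_{i,k}\quad\text{a.s.}
\]
\end{lemma}

\begin{cor}\label{mixing}
\begin{itemize}
\item[(a)] Let $\tau\ge1$ and assume that for all $k$ and $y>0$,
\[
\beta(k)\le2\exp(-(k/\tau)^{\alpha_1}),\qquad\p(F(X_k)>y)\le2\exp(-(y/a)^{\alpha_2}),
\]
where $\alpha_1,\alpha_2>0$ and $1/\alpha:=1/\alpha_1+1/\alpha_2\ge1$. The value $\alpha_2=\infty$ means that $F\le a$. Then the conclusion of Theorem \ref{main} holds with $b=a\tau$. In particular (\ref{intro}) is true.
\item[(b)] If $F\le a$, then
\[
\p(|Z-\E Z|\ge t)\le4\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2+C(\delta)a\big(1+\sum_k\phi(k)\big)(\E\bar Z+t)}\Big).
\]
\item[(c)] If $F\le a$ and $r$ is a positive integer with $r^2\ge2\sum_kk\beta(k)$, then
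\[
\p(|Z-\E Z|\ge t)\le4\exp\Big(-\frac{t^2}{2(1+\delta)\sigma^2+C(\delta)ar(\E\bar Z+t)}\Big)+\frac{C(\delta)an}{rt}\sum_{k>r}\beta(k).
\]
\end{itemize}
\end{cor}

\begin{proof}
For the restart of Lemma \ref{maximal}, let $Q_i$ be the largest $k$ with $X_{i+k}\ne X_{i+k}^*$, and $Q_i=0$ if there is none. Then $\p(Q_i\ge k|\G_i)=\pi_{i,k}$ and
\[
d_i\le Q_i\big(\max_kF(X_k)+\max_kF(X_k^*)\big).
\]

(a) For $x>0$ we have $\p(Q_i>\tau x^{1/\alpha_1})\le2e^{-x}$ and $\p(\max_kF(X_k)>ax^{1/\alpha_2})\le2ne^{-x}$. Hence $\p(d_i>2a\tau x^{1/\alpha})\le5ne^{-x}$. The same bound holds with $F(X_k)$ in place of $d_i$ (it is trivial for $x<1$). We conclude by Theorem \ref{main} and Remark 3.

(b) Here $D_i\le2a\E_iQ_i\le2a\sum_k\phi(k)$, so Theorem \ref{bounded} applies with no remainder.

(c) Group the variables into consecutive blocks of length $r$, the last one possibly shorter. We apply Theorem \ref{bounded} to the sequence of blocks, with $b=2ar$. There are fewer than $n/r$ restart times. At each of them $\|D_i\|_2\le2a\|Q_i\|_2\le b$ and $\E(D_i-b)_+\le2a\E(Q_i-r)_+\le2a\sum_{k>r}\beta(k)$.
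\end{proof}

\paragraph{Remark}
Theorem \ref{main} also covers sequences which need not be mixing. Let $X_k=g(\omega_k,\omega_{k-1},\ldots)$, with i.i.d.\ $\omega_j$, take values in a separable metric space $(\mathcal S,\varrho)$. Let $\F$ consist of $1$-Lipschitz functions bounded by $a$. Replacing $\omega_j$, $j\le i$, with independent copies gives a restart at time $i$. Assume that $\E\varrho(X_{i+k},X_{i+k}^*)\le ae^{-k/\tau}$ with $\tau\ge1$, a usual condition for iterated random functions which contract on average. Then
\[
\p(d_i>2ak+a)\le\p\Big(\sum_{j>k}\varrho(X_{i+j},X_{i+j}^*)>a\Big)\le ne^{-(k+1)/\tau},\qquad k\ge0.
\]
Thus (i) and (ii) hold with $\alpha=1$ and $b=3a\tau$, and (\ref{intro}) is valid again.

\subsection{Markov chains}\label{chains}

We adopt the setting of \cite[Section 3.1]{A}. Let $X_1,X_2,\ldots$ be a homogeneous Markov chain with kernel $P$ and stationary distribution $\pi$, not necessarily started from $\pi$. Assume that for some $m\ge1$, $\epsilon>0$, a probability measure $\nu$ and a set $\mathcal S_0$,
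\begin{equation}\label{minor}
P^m(x,\cdot)\ge\epsilon\nu\quad(x\in\mathcal S_0),\qquad\sum_kP^{km}(x,\mathcal S_0)>0\quad(x\in\mathcal S).
\end{equation}
The associated split chain (see \cite[Section 17.3]{MT}) regenerates at the times $m(T_1+\ldots+T_l)$, $l\ge1$, where $T_2,T_3,\ldots$ are i.i.d. We need two of its standard properties.
\begin{itemize}
\item[(R1)] Given a regeneration at time $j$, the sequence $(X_{j+m+k})_{k\ge0}$ is a chain with initial law $\nu$, independent of the split chain up to time $j$.
\item[(R2)] For the chain started from $\pi$ the regenerations form a stationary renewal process. In particular $\p_\pi(T_1=k)=\p(T_2\ge k)/\E T_2$.
\end{itemize}

\begin{theorem}\label{Markov}
Assume (\ref{minor}) and let $\E e^{T_1/\tau},\E e^{T_2/\tau}\le2$. Let $|f|\le a$ and $\int f\,d\pi=0$ for all $f\in\F$. Put
\[
Z=\sup_{f\in\F}\Big|\sum_{k=1}^nf(X_k)\Big|,\qquad\sigma_\infty^2=\sup_{f\in\F}\limsup_{N\to\infty}\frac1N\Var_\pi\Big(\sum_{k=1}^Nf(X_k)\Big).
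\]
Then
\[
\p(|Z-\E Z|\ge t)\le14\exp\Big(-\frac{t^2}{2(1+\delta)n\sigma_\infty^2+C(\delta)\,am\tau\log n\,(\E Z+t)}\Big).
\]
\end{theorem}

\begin{proof}
Write $b'=am\tau\log n$ and $\Sigma_N(f)=\sum_{k\le N}f(X_k)$, and note that $\tau>1$. We may assume that $2b'\le t\le an$, since otherwise the bound is trivial. In particular $\tau\le n$.

Fix $i\ge0$. Let $j$ be the first regeneration time with $j\ge i$, let $W=(X_{j+m+k})_{k\ge0}$ and $Q_i=j+m-1-i$. The sequence $(X_k)_{k>i}$ consists of $Q_i$ terms followed by $W$. Hence each of its partial sums differs from the partial sum of the same length along $W$ by at most $2aQ_i$.

By (R1), $W$ is independent of $\G_i$, and its law depends neither on $i$ nor on the initial distribution. So we can generate a second chain $X^*$, with any initial law under which $T_1$ is finite, by declaring that $W^*=W$ and drawing the rest from its conditional law given $W^*$, using independent randomness. This chain is independent of $\G_i$, and
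\begin{equation}\label{shift}
\sup_{N>i}\sup_{f\in\F}\Big|\sum_{k=i+1}^N(f(X_k)-f(X_k^*))\Big|\le2a(Q_i+Q_i^*).
\end{equation}
We use this construction three times.

First let $X^*$ have the same law as $X$. For $i<n$ we have $Q_i\le2m\max_{l\le n}T_l$, so we get a restart with $\p(d_i>r)\le4n\exp(-r/(8am\tau))$. Theorem \ref{main}, applied to $\F\cup(-\F)$, gives
\begin{equation}\label{prelim}
\p(|Z-\E Z|\ge t)\le14\exp\Big(-\frac{t^2}{2(1+\delta/3)\sigma^2+C(\delta)b'(\E\bar Z+t)}\Big).
\end{equation}

Next let both chains be stationary. By (R2), $\p_\pi(T_1>k)\le2\tau e^{-k/\tau}\le2ne^{-k/\tau}$ for integer $k$, and therefore $\|Q_i\|_2\le Km\tau\log n$ for every $i$. By (\ref{shift}), the stationary chain has restarts with $\|d_i\|_2\le Kb'$, whatever the time horizon. Apply (\ref{Gordin}), with horizon $Nn$, to $N$ consecutive blocks of length $n$. By orthogonality of martingale increments,
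\[
\Var_\pi\Sigma_{Nn}(f)\ge N\big(\|\Sigma_n(f)\|_{L^2(\p_\pi)}-Kb'\big)_+^2.
\]
Letting $N\to\infty$, we get $\|\Sigma_n(f)\|_{L^2(\p_\pi)}\le\sqrt n\sigma_\infty+Kb'$.

Finally, couple the given chain with the stationary one and use (\ref{shift}) with $i=0$. This gives $\sigma\le\sqrt n\sigma_\infty+Kb'$ and $\sup_f|\E\Sigma_n(f)|\le Kb'$, whence $\E\bar Z\le\E Z+Kb'$. To finish, insert these bounds into (\ref{prelim}) and use $(b')^2\le b't$.
\end{proof}

\paragraph{Remark}
Applying the theorem to $\eta\E Z+t$ in place of $t$, with $\eta\in(0,1]$, we obtain
\[
\p(|Z-\E Z|\ge\eta\E Z+t)\le14\exp\Big(-\frac{t^2}{2(1+\delta)n\sigma_\infty^2+C(\delta)\eta^{-1}am\tau\,t\log n}\Big).
\]
This is the inequality asked for in \cite{A}. It holds for every $m$ and for both tails. It also replaces the factor $\tau^3/\E T_2$ of \cite[Theorem 7]{A} with $\tau$.

\subsection{A counterexample}

For a single function, Bernstein type inequalities hold under strong mixing \cite{MPR1}. One may ask whether in (\ref{intro}) absolute regularity can be replaced with strong mixing, or at least with a spectral gap. It cannot.

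Fix an even $n$ and $\epsilon\in(0,1)$. Let $p$ be a large prime and $d=2\lceil\log^2p\rceil$. There are elements $s_{k,j}\in\mathbb Z_p$, $k<n$, $j\le d$, such that
\begin{itemize}
\item[(a)] $|d^{-1}\sum_j\chi(s_{k,j})|\le\epsilon$ for every $k$ and every nontrivial character $\chi$ of $\mathbb Z_p$,
\item[(b)] for all $k\le l<n$, the sum $s_{k,j_k}+\ldots+s_{l,j_l}$ determines $(j_k,\ldots,j_l)$.
\end{itemize}
Indeed, choose them independently and uniformly. By Hoeffding's inequality (a) fails with probability at most $4npe^{-d\epsilon^2/4}$, and (b) fails with probability at most $n^2d^{2n}/p$. Both bounds tend to $0$ as $p\to\infty$.

Let $W_1$ be uniform on $\mathbb Z_p$ and $W_{k+1}=W_k+s_{k,J_k}$, where the $J_k$ are uniform on $\{1,\ldots,d\}$ and $W_1,J_1,J_2,\ldots$ are independent. Put $X_k=(k,W_k)$. By (a) and the Markov property, the maximal correlation between $\G_i$ and $(X_j)_{j\ge i+k}$ is at most $\epsilon^k$.

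Call a possible trajectory $x=(x_1,\ldots,x_n)$ of $W$ even if its index $J_{n/2}$ is even. Let $\F$ consist of the functions $f_x(k,y)=\ind{y=x_k}$ with $x$ even. Then $\sigma^2\le n^2/p\le1$ and $\E\bar Z\le n$. If $W$ is even, then $Z=n$. By (b), the times at which two trajectories agree form an interval. For trajectories of different parity this interval cannot contain both $n/2$ and $n/2+1$, so $Z\le n/2$ if $W$ is not even. Therefore
\[
\p(|Z-\E Z|\ge n/4)\ge1/2.
\]
For large $n$ this contradicts any inequality of the form (\ref{intro}), even with $\log n$ replaced by an arbitrary sequence which is $o(n)$.

\subsection{Relation to other results}

Concentration around the mean for uniformly mixing sequences was established by Marton \cite{Ma}, Samson \cite{S1} and Rio \cite{R0}. For geometrically ergodic chains it was established by Dedecker and Gou\"ezel \cite{DG}. For suprema these results give the subgaussian coefficient $na^2$ or, in Samson's theorem, $\E\sum_k\sup_ff(X_k)^2$. Both are typically of order $n$ even for a class of indicators of very small sets.

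Samson asked whether his coefficient can be reduced to $V_*=\E\sup_f\sum_kf(X_k)^2$. The usual covariance inequality for uniform mixing gives $\sigma^2\le(1+4\sum_k\sqrt{\phi(k)})V_*$. So Corollary \ref{mixing}(b) yields such a bound with $V_*+a\E\bar Z$ in place of $V_*$. We do not obtain it with $V_*$ alone.

For absolutely regular sequences the standard tool is Berbee's coupling with independent blocks (see \cite{R}, and \cite{GC} for a recent application to suprema). With blocks of length $r$ it leaves an additive term of order $n\beta(r)/r$, and it controls $Z$ only above the expected suprema of auxiliary processes. For a single function, Merlev\`ede, Peligrad and Rio \cite{MPR1,MPR2} proved exponential inequalities under weaker mixing assumptions than ours, with a sum of absolute covariances in place of the variance. The exponent $\alpha$ in Corollary \ref{mixing}(a) is the one found in \cite{MPR2}. Blanchard and Zadorozhnyi \cite{BZ} treat weakly dependent vectors under smoothness assumptions on the norm, which the supremum norm does not satisfy. Corollary \ref{mixing}(c) is a counterpart of the Fuk--Nagaev inequalities of Rio \cite[Chapter 6]{R} for real mixing variables and of Einmahl and Li \cite{EL} for independent vectors.

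For Markov chains the closest results are those of \cite{A,AB}, which bound the upper tail of the supremum for $m=1$, and that of Lema\'nczyk \cite{L}, which allows any $m$ but concerns one function and has the constant $32$ in front of the asymptotic variance. The constants in \cite{AB,L} are explicit, and we have made no attempt to optimize ours. For independent variables Theorem \ref{main} is a version of \cite[Theorem 4]{A} centered exactly at $\E Z$, in which $\|\max_kF(X_k)\|_{\psi_\alpha}$ is replaced with its standard upper bound, a multiple of $b\log^{1/\alpha}n$.

Several ingredients of the proofs have known origins. Comparing a Laplace transform with the mean of a modified functional, in a form which tensorizes, is the idea of Maurey's infimum convolution inequalities \cite{Mau}. Samson \cite{S2} applied it to suprema of sums of independent variables. Compensating each function by its own variance term is in the spirit of Klein and Rio \cite{KR}, and (\ref{Gordin}) is Gordin's martingale approximation \cite{Go}. The variables $D_i$ are variants of the coefficients of Rio \cite{R0} and of Dedecker and Prieur \cite{DP}. A dyadic recursion for Laplace transforms of mixing sums is used in \cite{MPR1,MPR2}. To our knowledge, the adaptive stretches of Lemma \ref{stretch} and the resulting Proposition \ref{basic} are new.

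\begin{thebibliography}{99}
\bibitem{A} R. Adamczak, A tail inequality for suprema of unbounded empirical processes with applications to Markov chains, \emph{Electron. J. Probab.} 13 (2008), 1000--1034.
\bibitem{AB} R. Adamczak, W. Bednorz, Exponential concentration inequalities for additive functionals of Markov chains, \emph{ESAIM Probab. Stat.} 19 (2015), arXiv:1201.3569.
\bibitem{Be} H. Berbee, \emph{Random walks with stationary increments and renewal theory}, Math. Centre Tracts 112, Amsterdam, 1979.
\bibitem{BZ} G. Blanchard, O. Zadorozhnyi, Concentration of weakly dependent Banach-valued sums and applications to statistical learning methods, \emph{Bernoulli} 25 (2019), arXiv:1712.01934.
\bibitem{Bou} O. Bousquet, A Bennett concentration inequality and its application to suprema of empirical processes, \emph{C. R. Math. Acad. Sci. Paris} 334 (2002), 495--500.
\bibitem{GC} \emph{Concentration inequalities for suprema of empirical processes with dependent data via generic chaining with applications to statistical learning}, preprint, arXiv:2511.00597.
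\bibitem{DG} J. Dedecker, S. Gou\"ezel, Subgaussian concentration inequalities for geometrically ergodic Markov chains, \emph{Electron. Commun. Probab.} 20 (2015), arXiv:1412.1794.
\bibitem{DP} J. Dedecker, C. Prieur, Coupling for $\tau$-dependent sequences and applications, \emph{J. Theoret. Probab.} 17 (2004), 861--885.
\bibitem{EL} U. Einmahl, D. Li, Characterization of LIL behavior in Banach space, \emph{Trans. Amer. Math. Soc.} 360 (2008), 6677--6693.
\bibitem{Gol} S. Goldstein, Maximal coupling, \emph{Z. Wahrsch. Verw. Gebiete} 46 (1979), 193--204.
\bibitem{Go} M. I. Gordin, The central limit theorem for stationary processes, \emph{Dokl. Akad. Nauk SSSR} 188 (1969), 739--741.
\bibitem{KR} T. Klein, E. Rio, Concentration around the mean for maxima of empirical processes, \emph{Ann. Probab.} 33 (2005), 1060--1077.
\bibitem{L} M. Lema\'nczyk, General Bernstein-like inequality for additive functionals of Markov chains, \emph{J. Theoret. Probab.} 34 (2021), arXiv:1811.09870.
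\bibitem{Ma} K. Marton, Measure concentration for a class of random processes, \emph{Probab. Theory Related Fields} 110 (1998), 427--439.
\bibitem{Mau} B. Maurey, Some deviation inequalities, \emph{Geom. Funct. Anal.} 1 (1991), 188--197.
\bibitem{MPR1} F. Merlev\`ede, M. Peligrad, E. Rio, Bernstein inequality and moderate deviations under strong mixing conditions, in \emph{High Dimensional Probability V}, IMS Collections 5 (2009), 273--292.
\bibitem{MPR2} F. Merlev\`ede, M. Peligrad, E. Rio, A Bernstein type inequality and moderate deviations for weakly dependent sequences, \emph{Probab. Theory Related Fields} 151 (2011), 435--474.
\bibitem{MT} S. P. Meyn, R. L. Tweedie, \emph{Markov chains and stochastic stability}, Springer, 1993.
\bibitem{R0} E. Rio, In\'egalit\'es de Hoeffding pour les fonctions lipschitziennes de suites d\'ependantes, \emph{C. R. Acad. Sci. Paris S\'er. I} 330 (2000), 905--908.
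\bibitem{R} E. Rio, \emph{Asymptotic theory of weakly dependent random processes}, Springer, 2017.
\bibitem{S1} P.-M. Samson, Concentration of measure inequalities for Markov chains and $\Phi$-mixing processes, \emph{Ann. Probab.} 28 (2000), 416--461.
\bibitem{S2} P.-M. Samson, Infimum-convolution description of concentration properties of product probability measures, with applications, \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 43 (2007), 321--338.
\bibitem{T} M. Talagrand, New concentration inequalities in product spaces, \emph{Invent. Math.} 126 (1996), 505--563.
\end{thebibliography}

\end{document}
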